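\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bd}{\partial}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\netchi}{\operatorname{net}\chi}
\newcommand{\netext}{\operatorname{netext}}
\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title{Thin position for graphs in 3-manifolds with prescribed thin spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
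We construct a thin position for an arbitrary graph in an arbitrary compact orientable 3-manifold. Any prescribed family of disjoint essential spheres, each meeting the graph at most three times, can be made to consist of thin levels. The thin surfaces are c-essential and the thick surfaces are c-strongly irreducible. This removes both hypotheses from the thin position theorem of Taylor and Tomova and controls which spheres appear. It also corrects that theorem, whose conclusion of sc-strong irreducibility cannot be achieved in $\RP^3\#\RP^3$ or from a bridge sphere for the sum of two trefoils. Examples show that the bound of three punctures is optimal and that the reversible moves we use cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Thin position began with Gabai's work \cite{G} on knots in $S^3$. Scharlemann and Thompson \cite{ST} carried the idea to Heegaard splittings, where it breaks a Heegaard surface into incompressible \emph{thin} surfaces and strongly irreducible \emph{thick} surfaces. Hayashi and Shimokawa \cite{HS} treated a 3-manifold and a link in it together, Tomova \cite{To} brought in discs that meet the link once, and Taylor and Tomova \cite{TT1} extended the theory to graphs.

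A version designed for reducible and composite pairs appears in \cite{TT2}. Let $T$ be a graph in a compact orientable 3-manifold $M$, and call a sphere \emph{small} if it meets $T$ at most twice. The main theorem of \cite{TT2} assumes that no sphere meets $T$ exactly once and that no component of $\bd M$ is a small sphere. It asserts that every oriented multiple v.p.-bridge surface can be thinned until:
\begin{enumerate}
\item[(A)] the thick surfaces are sc-strongly irreducible in the complement of the thin ones;
\item[(B)] no trivial product compressionbody is adjacent to a thin surface;
\item[(C)] the thin surfaces are c-essential;
\item[(D)] if there is an essential sphere meeting $T$ at most three times, some thin surface is one.
\end{enumerate}
The sequels \cite{TT3,Ta1} keep both hypotheses and show that the thin spheres contain \emph{some} system that decomposes the pair completely. When $T$ is empty, one can choose the system in advance. This is Scharlemann's strong Haken theorem \cite{Sc}; see also \cite{HeS,Ta2}.

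We remove both hypotheses and prescribe the spheres for every $T$. First, however, conclusion (A) needs a correction. An sc-disc, unlike a c-disc, may have inessential boundary, and a small thin sphere tends to supply sc-discs with arbitrarily short boundary.

\begin{theorem}\label{thm:fail}
With the definitions of \cite{TT2}, conclusions \textup{(A)}, \textup{(C)} and \textup{(D)} do not hold simultaneously for
\begin{enumerate}
\item[(a)] any multiple v.p.-bridge surface for $(\RP^3\#\RP^3,\varnothing)$, or
\item[(b)] any multiple v.p.-bridge surface, consisting of spheres, for the sum of two trefoils in $S^3$.
\end{enumerate}
\end{theorem}

No move of \cite{TT2} raises genus, so (b) applies to everything obtained from a bridge sphere. The main theorem of \cite{TT2} therefore fails as stated, and we use none of it.

Our \emph{thinning moves} untelescope only along c-discs and leave small thin spheres unoriented. We also use reversible moves, called \emph{slides}, which carry small spheres through the other surfaces, or insert or delete a parallel pair of spheres. An edge of $T$ that meets a once-punctured sphere is a \emph{cut edge}. Cut edges are erased while the moves are performed and are put back at the end. The remaining terms are defined in Sections \ref{sec:def} to \ref{sec:moves}.

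\begin{main}
Let $(M,T)$ be any (3-manifold, graph) pair and let $\HH$ be an oriented multiple v.p.-bridge surface for it. Let $\Sp$ be a possibly empty family of disjoint essential spheres, each meeting $T$ at most three times. Then finitely many thinning moves and slides convert $\HH$ into an oriented multiple v.p.-bridge surface $\KK$ with the following properties.
\begin{enumerate}
\item Every thick surface is c-strongly irreducible in the complement of the thin surfaces.
\item No trivial product compressionbody is adjacent to a thin surface, except possibly to a thrice-punctured member of $\Sp$.
\item Every thin surface is c-essential.
\item Every member of $\Sp$ is a thin surface.
\item Erase the cut edges, cut along the small thin spheres, and cap off all small boundary spheres. In the resulting pair every small sphere bounds a trivial ball, every essential thrice-punctured sphere is isotopic to a thin surface, and the thick surfaces are sc-strongly irreducible in the complement of the thin ones.
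\item $\netchi(\KK)\le\netchi(\HH)$ and $\netext(\KK)\le\netext(\HH)$, where punctures on cut edges are not counted.
\end{enumerate}
\end{main}

Under the hypotheses of \cite{TT2}, taking $\Sp=\varnothing$ gives (B), (C) and (D), and it gives (A) as well if there is no essential small sphere. The theorem is sharp in three respects. One cannot replace ``c'' by ``sc'' in (1), by Theorem \ref{thm:fail}. One cannot allow spheres with four punctures (Proposition \ref{prop:four}). One cannot omit the slides, even for connected $\HH$ (Proposition \ref{prop:slides}). As an application, net extent is additive along every system of essential small spheres, separating or not, provided $T$ has no cut edges (Corollary \ref{cor:add}).

Sections \ref{sec:def} and \ref{sec:comp} contain the definitions and the basic facts about compressionbodies. Section \ref{sec:moves} describes the moves. In Section \ref{sec:complexity} we prove Theorem \ref{thm:fail} and show that our thinning moves terminate. Section \ref{sec:sweep} establishes the properties of the terminal surfaces. Section \ref{sec:spheres} prescribes the spheres, restores the cut edges and gives the examples.

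\subsection*{Acknowledgements}
The framework is that of Taylor and Tomova \cite{TT2}, and the net invariants come from \cite{TT3}. Thinning along c-discs goes back to \cite{HS,To,TT1}, and the sweepout argument to \cite{G,RS}. For $T=\varnothing$, moving spheres through other surfaces is the idea behind the porous isotopies of \cite{Sc} and the juggling of \cite{Ta2}, and the latter paper also relaxes the acyclicity condition at thin spheres. The surgery of one sphere system along another is classical. For graphs it underlies the uniqueness of roots \cite{Ma,HM}; see also \cite[Section 2]{PP}. For $T=\varnothing$ and connected $\HH$, Scharlemann's theorem provides an isotopy of $\HH$, which our theorem does not.

\section{Definitions and Notation}\label{sec:def}

A \defn{pair} $(M,T)$ is a compact orientable 3-manifold with a properly embedded graph, which may be empty. We drill out the interior vertices of $T$, turning them into boundary spheres. So $T$ is a 1-manifold, and its components are the \defn{edges}. Surfaces are compact, orientable and transverse to $T$, and their points on $T$ are \defn{punctures}. Isotopies are ambient and preserve $T$. We write $(M,T)\setminus Q$ for the pair cut open along a surface $Q$. A \defn{system} is a finite family of disjoint spheres.

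A sphere is \defn{small} if it has at most two punctures, and a disc is \defn{small} if it has at most one. A curve in a surface is \defn{inessential} if it bounds a small disc in that surface. The graph $T$ is \defn{irreducible} if there is no once-punctured sphere, that is, no cut edge. A closed connected surface is \defn{essential} if, in the exterior of $T$, it is incompressible, is not $\bd$-parallel and does not bound a ball.

A \defn{trivial ball} is a ball meeting $T$ in nothing or in one unknotted arc. Its double is a \defn{trivial pair}, and the sphere along which it is doubled is a \defn{standard sphere}. A trivial ball can be shrunk towards a point, so any surface can be moved off it by an isotopy supported near the ball. We call this \defn{shrinking}.

For a closed surface $Q$ put
\[
\ext(Q)=\tfrac12\bigl(|Q\cap T|-\chi(Q)\bigr),\qquad x(Q)=2|Q\cap T|-3\chi(Q).
\]
For connected $Q$, the integer $x(Q)$ is even and at least $-6$. It is negative exactly when $Q$ is a small sphere.

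\subsection{Compressing discs}
Let $D$ be a small disc with $D\cap Q=\bd D$. It is an \defn{sc-disc} for $Q$ unless $\bd D$ bounds a disc $E\subset Q$, with as many punctures as $D$, such that $D\cup E$ bounds a trivial ball. It is a \defn{c-disc} if $\bd D$ is essential in $Q$, or if $D$ is unpunctured and $\bd D$ bounds no unpunctured disc in $Q$. The second alternative adds nothing when $Q$ misses the cut edges. These definitions agree with \cite{TT2}.

A surface is \defn{c-incompressible} if it has no c-disc, and \defn{c-essential} if it is also essential. A separating surface is \defn{c-strongly irreducible} if it has no disjoint c-discs on opposite sides. The term \defn{sc-strongly irreducible} is defined in the same way.

In the three lemmas below, $T$ is irreducible. Hence two small discs that form a sphere have the same number of punctures.

\begin{lemma}\label{lem:compress}
Let $Q'$ be a component of the result of compressing a closed connected surface $Q$ along a c-disc. Then $-\chi(Q')\le-\chi(Q)$, $\ext(Q')\le\ext(Q)$ and $x(Q')\le x(Q)-2$.
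\end{lemma}

\begin{proof}
If the disc has $p$ punctures, the compression changes $-\chi$ by $-2$, $\ext$ by $p-1$, and $x$ by $4p-6$. Suppose there is a second component $Q''$. It is not a sphere with fewer than two punctures, and if $p=1$ it is not a small sphere. So $-\chi(Q'')\ge-2$, $\ext(Q'')\ge0$ and $x(Q'')\ge2p-2$. The inequalities follow.
\end{proof}

\begin{lemma}\label{lem:paste}
Let $Q$ be a closed surface.
\begin{enumerate}
\item Suppose an essential curve of $Q$ bounds a small disc whose interior meets $Q$ transversally and only in curves inessential in $Q$. Then that curve bounds a c-disc for $Q$.
\item Let $A$ be a surface transverse to $Q$. If no curve of $A\cap Q$ bounds a c-disc for $Q$, then every curve of $A\cap Q$ that is inessential in $A$ is inessential in $Q$.
\item If $Q$ is c-incompressible, so is each of its components.
\end{enumerate}
\end{lemma}

\begin{proof}
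For (1), call the disc $D$. If its interior meets $Q$, some intersection curve bounds a small disc $E\subset Q$ whose interior misses $D$. Replace the subdisc of $D$ bounded by $\bd E$ with a push-off of $E$. This preserves the number of punctures and reduces the intersection, so we may repeat it. For (2), apply (1) to a minimal small disc in $A$ whose boundary is essential in $Q$. For (3), argue in the same way with a c-disc for a component.
\end{proof}

\begin{lemma}\label{lem:push}
Let $Q$ be a properly embedded surface such that every small sphere in $(M,T)\setminus Q$ bounds a trivial ball there. If a surface $A$ meets $Q$ only in closed curves that are inessential in both surfaces, then $A$ can be isotoped off $Q$.
\end{lemma}

\begin{proof}
Choose an innermost small disc $D\subset A$ and a small disc $E\subset Q$ with the same boundary. The sphere $D\cup E$, pushed off $Q$, bounds a trivial ball in the complement of $Q$. Push $E$ across this ball and past $D$. This removes at least one intersection curve, creates none, and leaves the others inessential in both surfaces. Repeat, and then apply the inverse of the total isotopy to $A$.
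\end{proof}

\section{Compressionbodies and multiple v.p.-bridge surfaces}\label{sec:comp}

\subsection{Compressionbodies}

\begin{definition}
A \defn{product} is a pair $(F\times[0,1],\text{vertical arcs})$ with $F$ closed and connected. Its negative boundary is $\bd_-=F\times\{0\}$ and its positive boundary is $\bd_+=F\times\{1\}$. A \defn{trivial compressionbody} is a product or a trivial ball; the boundary of a trivial ball is positive.

A \defn{v.p.-compressionbody}, or simply \defn{compressionbody}, is a connected pair $C$ built from disjoint trivial compressionbodies by attaching 1-handles to their positive boundaries. A 1-handle either misses $T$, or meets $T$ in its core and is attached at two punctures. The negative boundaries of the trivial compressionbodies make up $\bd_-C$, and the rest of $\bd C$ is $\bd_+C$. We call $C$ \defn{filled} if no component of $\bd_-C$ is a small sphere.
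\end{definition}

This is the handle description of the v.p.-compressionbodies of \cite{TT2}; see \cite[Section 2]{TT3}.

We use the following consequences of Waldhausen's description of incompressible surfaces in products \cite[Section 3]{W}. In a filled trivial compressionbody, small spheres bound trivial balls, the boundary has no c-disc, and a closed connected c-incompressible surface that is not a small sphere is parallel to $\bd_-$. In particular, a trivial ball contains no surface of the last kind. Also, a connected incompressible surface in $G\times[0,1]$ with boundary in $G\times\{0\}$ either bounds a ball or is parallel into $G\times\{0\}$.

\begin{remark}\label{rem:parallel}
Suppose a closed connected surface $Q$ is $\bd$-parallel in the exterior of $T$. Then $Q$ bounds a regular neighborhood $W$ of a subarc of an edge, or of a connected union of edges and components of $\bd M$. This $W$ is a compressionbody with $\bd_+W=Q$ and $\bd_-W\subset\bd M$.
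\end{remark}

\begin{lemma}\label{lem:ops}
Each of the following operations turns a compressionbody $C$ into a compressionbody:
\begin{enumerate}
\item[(a)] erasing an edge;
\item[(b)] gluing the positive boundary of another compressionbody to a component of $\bd_-C$;
\item[(c)] removing the interior of a trivial ball that lies in the interior of $C$;
\item[(d)] adding to $T$ any arc in $C-T$ from an unpunctured sphere $R\subset\bd_-C$ to another component $F$ of $\bd_-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) is immediate. For (b), substitute the second compressionbody for the product over that component, and move the feet of the 1-handles of $C$ off its 1-handles.

For (c), shrink the ball and move it, along $T$ if it meets $T$, close to the positive boundary of one of the trivial compressionbodies. Removing it then amounts to adding a product over a sphere and one 1-handle.

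For (d), call the arc $e$. A regular neighborhood $W$ of $F\cup e\cup R$ consists of two products and a 1-handle. Let $\widehat C$ be the compressionbody obtained by gluing a ball to $R$. The union of $W$ and this ball, with $e$ ignored, is a collar of $F$ in $\widehat C$. So the complement of $W$ in $C$ is a copy of $\widehat C$, and (b) applies.
\end{proof}

\begin{lemma}\label{lem:filled}
Let $C$ be a filled compressionbody whose graph is irreducible.
\begin{enumerate}
\item Small spheres in $C$ bound trivial balls, so every sc-disc for $\bd_+C$ is a c-disc. The surface $\bd_-C$ is c-incompressible. A closed connected c-incompressible surface in $C$ that is not a small sphere is parallel to a component of $\bd_-C$.
\item If $\bd_+C$ has no c-disc, then $C$ is trivial. Any c-disc for $\bd_+C$ is a cocore in a handle structure on $C$ all of whose cocores are c-discs.
\item Each component $F$ of $\bd_-C$ satisfies $-\chi(F)\le-\chi(\bd_+C)$ and $\ext(F)\le\ext(\bd_+C)$. Unless $C$ is a product, $x(F)<x(\bd_+C)$.
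\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Delta$ be the union of the cocores of the 1-handles. Let $A$ be a small sphere, a c-disc for $\bd_-C$, or a closed c-incompressible surface. Every curve of $A\cap\Delta$ is inessential in $\Delta$. It is also inessential in $A$, automatically in the first two cases and by Lemma \ref{lem:paste}(2) in the third. Lemma \ref{lem:push} moves $A$ into a filled trivial compressionbody, where the claims hold.

(2) Begin with the given disc, if there is one, and compress $\bd_+C$ repeatedly into $C$ along c-discs until none remains. This stops by Lemma \ref{lem:compress}. Keeping each boundary curve off the earlier scars makes the discs disjoint c-discs for $\bd_+C$. Let $Q$ be the resulting surface, pushed into the interior. The region $X$ between $\bd_+C$ and $Q$ is a compressionbody with $\bd_-X=Q$.

By (1), each small sphere of $Q$ bounds a trivial ball. The interior of this ball misses $X$, because $X$ is connected and contains $\bd_+C$. Adding these balls to $X$ gives a filled compressionbody, so the other components of $Q$ have no c-disc on that side. They have none on the other side by construction. By Lemma \ref{lem:paste}(3) and by (1), each of them is parallel to a component of $\bd_-C$, through a product whose interior again misses $X$. Thus the discs cut $C$ into trivial compressionbodies.

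(3) Apply Lemma \ref{lem:compress} to the compressions in (2).
\end{proof}

\subsection{Multiple v.p.-bridge surfaces}

\begin{definition}
A \defn{multiple v.p.-bridge surface} is a closed surface $\HH=\HH^+\sqcup\HH^-$ that cuts $(M,T)$ into compressionbodies whose positive boundaries make up $\HH^+$ and whose negative boundaries make up $\HH^-\cup\bd M$. Components of $\HH^+$ are \defn{thick} and components of $\HH^-$ are \defn{thin}. Each component of $(M,T)\setminus\HH^-$ is a \defn{piece}. It contains one thick surface, which is a \defn{bridge surface} for it.

Suppose the compressionbodies are labelled \defn{upper} and \defn{lower} so that each component of $\HH$ lies between one of each. A \defn{flow line} is a path that meets $\HH$ and crosses thick surfaces only from lower to upper and thin surfaces only from upper to lower. We call $\HH$ \defn{oriented} if it has such a labelling with no closed flow line. Finally, put
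\[
\netchi(\HH)=-\chi(\HH^+)+\chi(\HH^-),\qquad \netext(\HH)=\ext(\HH^+)-\ext(\HH^-).
\]
\end{definition}

The orientation places no condition on $\bd M$. The next lemma lets us treat small thin spheres like boundary components.

\begin{lemma}\label{lem:turn}
Let $\Sigma$ be a system of small spheres, and let $\KK$ be an oriented multiple v.p.-bridge surface for $(M,T)\setminus\Sigma$. Replace each member of $\Sigma$ by two or three parallel thin copies, with a thick sphere bounding a trivial ball between consecutive copies. This can be done so that the result is an oriented multiple v.p.-bridge surface for $(M,T)$. If punctures on cut edges are not counted, its net invariants are those of $\KK\cup\Sigma$ with $\Sigma$ regarded as thin.
\end{lemma}

\begin{proof}
Between two parallel copies of $P\in\Sigma$, take the boundary $J$ of a tiny trivial ball. Center the ball on $T$ if $P$ is twice-punctured, and off $T$ otherwise. By Lemma \ref{lem:ops}(c) and (d), the rest of the region between the copies is a compressionbody with both copies in its negative boundary. We may give it either label, and give the ball the other. Call the whole region a \emph{turn}.

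Use one turn if the compressionbodies on the two sides of $P$ have the same label, and two consecutive turns otherwise. The labels can then be made to alternate across all copies of $P$. Flow lines cross the two boundary spheres of a turn both inwards or both outwards, so no closed flow line meets a turn. Each turn adds one thick and one thin sphere, and their contributions to the net invariants cancel.
\end{proof}

\begin{definition}
A pair is \defn{filled} if its graph is irreducible and none of its boundary components is a small sphere. Let $T$ be irreducible and let $\Sigma$ be a system of small spheres. Cut $(M,T)$ along $\Sigma$ and glue a trivial ball, called a \defn{cap}, to every small boundary sphere, including those of $\bd M$. The result is a filled pair, denoted $M_\Sigma$. We call $\Sigma$ \defn{complete} if every small sphere in $M_\Sigma$ bounds a trivial ball.

A \defn{split surface} $(\Sigma,\KK)$ consists of $\Sigma$ and an oriented multiple v.p.-bridge surface $\KK$ for $M_\Sigma$ that misses the caps. Its net invariants are those of $\KK\cup\Sigma$ with $\Sigma$ regarded as thin.
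\end{definition}

By Lemma \ref{lem:ops}(b), each oriented multiple v.p.-bridge surface $\HH$ gives a split surface $(\varnothing,\HH)$. By Lemma \ref{lem:ops}(c), the surface $\KK$ of a split surface is an oriented multiple v.p.-bridge surface for $(M,T)\setminus\Sigma$, so Lemma \ref{lem:turn} applies to it.

\section{Untelescoping and Consolidation}\label{sec:moves}

In this section $T$ is irreducible and $(\Sigma,\KK)$ is a split surface. All moves take place in $M_\Sigma$, and all new surfaces are chosen to miss the caps.

\begin{definition}
The \defn{thinning moves} are the following.
\begin{itemize}
\item \defn{Splitting.} Transfer a small sphere from $\KK^-$ to $\Sigma$.
\item \defn{Untelescoping.} Suppose $\KK^-$ contains no small sphere, and a thick surface $H$ has disjoint c-discs $D_-$ and $D_+$ in its lower and upper compressionbodies. Let $H_\pm$ be $H$ compressed along $D_\pm$ and pushed slightly to that side. Let $F$ be $H$ compressed along both discs. Replace $H$ by the thick surfaces $H_-\cup H_+$ and the thin surfaces $F$.
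\item \defn{Consolidation.} Delete a thick and a thin surface that bound a product component of $M_\Sigma\setminus\KK$.
\item \defn{Trimming.} If a thin surface is parallel to a component of $\bd M_\Sigma$, and $\KK$ meets the interior of the parallelism in a single thick surface, delete both. If a component of $M_\Sigma$ is a trivial pair that meets $\KK$ in one surface, and that surface is not a small sphere, replace it by a standard sphere.
\end{itemize}
A split surface is \defn{locally thin} if no thinning move applies to it.
\end{definition}

\begin{lemma}\label{lem:valid}
A thinning move produces a split surface and increases neither $\netchi$ nor $\netext$.
\end{lemma}

\begin{proof}
Splitting caps off two negative boundary spheres, so Lemma \ref{lem:ops}(b) applies.

In an untelescoping, the regions below $H_-$ and above $H_+$ are unions of compressionbodies by Lemma \ref{lem:filled}(2). The region between $H_-$ and $F$ is a collar of $F$ with one 1-handle attached, and we label its components upper. Similarly we label the components between $F$ and $H_+$ lower. A flow line that passes through the old piece still enters and leaves it as an old flow line would, so none is closed. The net invariants are unchanged, since the effects of the two compressions add.

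In a consolidation, the two compressionbodies adjacent to the product have the same label. They are distinct because there is no closed flow line. Their union with the product is a compressionbody by Lemma \ref{lem:ops}(b), and we give it their label. No closed flow line is created, and the net invariants are unchanged.

The first kind of trimming adds a collar to a compressionbody, and the inequalities follow from Lemma \ref{lem:filled}(3). In the second kind, the deleted surface has $-\chi\ge-2$ and $\ext\ge0$, while a standard sphere has $-\chi=-2$ and $\ext\le0$.
\end{proof}

\begin{remark}
When $\KK^-$ contains no small sphere, one may also allow destabilizing, unperturbing and undoing removable arcs in $M_\Sigma$, as defined in \cite{TT2}. Each replaces a thick surface by one with smaller $x$ and no larger $-\chi$ or $\ext$. So Theorem \ref{thm:terminate} below still holds, and the terminal surfaces are then reduced in the sense of \cite{TT2}. Trimming lets us avoid these moves and the classification theorems that accompany them.
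\end{remark}

\begin{definition}
The \defn{slides} are the following.
\begin{itemize}
\item Choose $\Sigma_0\subset\Sigma$. Move $(\Sigma-\Sigma_0)\cup\KK$ by an isotopy of $M_{\Sigma_0}$, ending in a position that misses the caps. The isotopy may pass through the caps.
\item Let $W\subset M_\Sigma$ be a trivial ball disjoint from $\KK$, or a collar, within one compressionbody, of a thrice-punctured sphere in $\KK^-\cup\bd M_\Sigma$. Suppose the frontier $P$ of $W$ misses the caps. To \defn{insert} $P$, add it to $\Sigma$ in the first case and to $\KK^-$ in the second, and add a parallel copy of $P$ inside $W$ to $\KK^+$. To \defn{delete} $P$ is to undo an insertion.
\end{itemize}
\end{definition}

Slides produce split surfaces and preserve both net invariants. Inserting or deleting a small sphere changes $(M_\Sigma,\KK)$, up to homeomorphism, only by a trivial pair with a standard sphere. Hence these slides, and those of the first kind, preserve local thinness. The turns of Lemma \ref{lem:turn} are also made by slides, since a parallel copy of a member of $\Sigma$ bounds a trivial ball in $M_\Sigma$.

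\section{Complexity}\label{sec:complexity}

\subsection{An example}
We first show why untelescoping has to be restricted to c-discs.

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Suppose $\KK$ satisfies (C) and (D). We show that it violates (A).

(a) The group $\mathbb Z/2*\mathbb Z/2$ is virtually cyclic and has finite abelianization. So every thin surface is a separating essential sphere, and by (D) there is at least one. Some piece is not simply connected, and its thick surface $H$ has positive genus. Both compressionbodies of this piece contain compressing discs for $H$, since their negative boundaries consist of spheres. One of them, $C$, has a thin sphere $P$ in its negative boundary.

Join $P$ to $H$ by an arc $\alpha\subset C$, and let $D$ be the frontier in $C$ of a thin regular neighborhood of $P\cup\alpha$. The only disc $E\subset H$ bounded by $\bd D$ is a tiny one around the end of $\alpha$. The sphere $D\cup E$ is parallel to $P$, so it bounds no ball, and $D$ is an sc-disc. Since $\bd D$ is tiny, we may choose it to miss a compressing disc on the other side of $H$. This violates (A).

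(b) By (D), some thin sphere $P$ is twice-punctured. Choose it to bound a ball $B$ containing no other twice-punctured thin sphere. As $P$ is essential, the exterior of the knot in $B$ is a trefoil exterior. That manifold is irreducible, and its essential surfaces with boundary have slope $0$ or $\pm6$. So by (C) there is no thin sphere inside $B$.

Thus $B$ is a piece, with a thick sphere $H$. Let $C$ be the compressionbody between $H$ and $P$. Capping off $P$ makes $H$ a bridge sphere for the trefoil. So $H$ has at least four punctures and has a compressing disc on the side away from $C$. The 1-handles of $C$ are arranged in a tree, since $H$ is a sphere, so no edge in $C$ runs from $P$ to $P$. Let $\alpha$ be an edge in $C$ from $P$ to $H$, and define $D$ as before. Now $D$ is once-punctured, and the only small disc $E\subset H$ bounded by $\bd D$ is a tiny one around a puncture. Again $D\cup E$ is parallel to $P$, so $D$ is an sc-disc, and it can be chosen to miss the compressing disc.
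\end{proof}

\begin{remark}
Untelescope along such a disc $D$ and consolidate. The result contains a copy of the same thick surface, now with a small thin sphere on its other side, together with a turn. This is a slide, and it can be repeated indefinitely.

The step of \cite[Section 6]{TT2} that fails is the claim that the upper index drops from $H$ to $H_+$, together with its counterpart for the lower index. When the upper disc separates, the compressionbodies reached through the part it cuts off need no longer lie above $H_+$. Their total contribution to the index may have been negative.
\end{remark}

\subsection{Thinning terminates}

\begin{theorem}\label{thm:terminate}
If $T$ is irreducible, every sequence of thinning moves is finite. So the thinning moves define a partial order on split surfaces, and every split surface can be thinned to a locally thin one.
\end{theorem}

\begin{proof}
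List the non-negative integers $x(H)+6$, for the thick surfaces $H$, in non-increasing order. Such lists are well ordered lexicographically. By Lemma \ref{lem:compress}, untelescoping replaces one entry by finitely many smaller ones. Consolidation and trimming delete or lower an entry. Splitting keeps the list and lowers the number of components of $\KK^-$.
\end{proof}

\section{Sweepouts}\label{sec:sweep}

\begin{theorem}\label{thm:sweep}
Let $H$ be a c-strongly irreducible bridge surface for a connected filled pair $X$. Every sphere with at most three punctures can be isotoped off $H$. If a component of $\bd X$ has a c-disc, then the compressionbody containing it is a product.
\end{theorem}

\begin{proof}
Let $A$ be such a sphere, or a c-disc for a component of $\bd X$ whose compressionbody is not a product. Every curve in $A$ is inessential. It suffices to isotope $A$ off $H$, because for a disc this contradicts Lemma \ref{lem:filled}(1).

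If one of the two compressionbodies is trivial, then it misses $\bd A$. Shrink it towards a point or towards $\bd X$ until it misses $A$.

Suppose neither is trivial. By Lemma \ref{lem:filled}(2), each has a handle structure with at least one 1-handle, in which all cocores are c-discs. Form a spine from the negative boundary, the centers of the balls, and the cores of the 1-handles extended radially or vertically through the trivial compressionbodies. The complement of the two spines is $H\times(0,1)$, and $T$ meets it in vertical arcs. Write $H_t=H\times\{t\}$.

Put $A$ in general position. The heights of its tangencies with the levels $H_t$ and the heights of its punctures divide $(0,1)$ into finitely many intervals. Label an interval $\downarrow$ if, for $t$ in it, a curve of $A\cap H_t$ bounds a c-disc below $H_t$. Define the label $\uparrow$ in the same way.

By strong irreducibility, no interval has both labels. Adjacent intervals do not have opposite labels, because the curves just before and just after a tangency or a puncture can be made disjoint in $H$. For $t$ near $0$, a suitable cocore is a c-disc below $H_t$ that misses $A$. So the first interval is not labelled $\uparrow$, and likewise the last is not labelled $\downarrow$. Hence some interval has no label.

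For $t$ in that interval, Lemma \ref{lem:paste}(2) shows that all curves of $A\cap H_t$ are inessential in $H_t$. Lemmas \ref{lem:filled}(1) and \ref{lem:push} now move $A$ off $H_t$.
\end{proof}

\begin{corollary}\label{cor:off}
Let $\KK$ be a multiple v.p.-bridge surface for a filled pair. Suppose that $\KK^-$ is c-incompressible and contains no small sphere, and that each thick surface is c-strongly irreducible in its piece. Then every small sphere bounds a trivial ball. Every thrice-punctured sphere can be isotoped into a compressionbody, where it is parallel to a component of the negative boundary.
\end{corollary}

\begin{proof}
For spheres lying in a piece, use Theorem \ref{thm:sweep} and Lemma \ref{lem:filled}(1). Now let $A$ be any sphere with at most three punctures. By Lemma \ref{lem:paste}(2), the curves of $A\cap\KK^-$ are inessential in both surfaces. Lemma \ref{lem:push} moves $A$ into a piece.
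\end{proof}

\begin{theorem}[Properties of locally thin split surfaces]\label{thm:local}
Let $T$ be irreducible and let $(\Sigma,\KK)$ be locally thin. Then, in $M_\Sigma$:
\begin{enumerate}
\item no thin surface is a small sphere, and each thick surface is sc-strongly irreducible in its piece;
\item no product compressionbody is adjacent to a thin surface;
\item $\KK^-$ is c-incompressible, and no thin surface is parallel to a boundary component;
\item $\Sigma$ is complete, and every thrice-punctured sphere is isotopic to a thin surface or parallel to a boundary component;
\item each component that is a trivial pair meets $\KK$ in a single standard sphere.
\end{enumerate}
\end{theorem}

\begin{proof}
No splitting applies, so the pieces are filled. By shrinking, c-discs can be moved off the caps. As no untelescoping or consolidation applies, Lemma \ref{lem:filled}(1) gives (1), and (2) holds too.

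By (2) and Theorem \ref{thm:sweep}, $\KK^-$ has no c-disc. By Lemma \ref{lem:paste}(3), neither does any of its components. Suppose a thin surface is parallel to a boundary component $G$. By Lemma \ref{lem:filled}(1), every thin surface inside the parallelism is also parallel to $G$. The one nearest to $G$ can be trimmed, a contradiction. This proves (3), and Corollary \ref{cor:off} gives (4).

A thin surface in a trivial pair lies in the complement of a tiny trivial ball, and this complement is a trivial ball. That contradicts (1) and (3). So a trivial pair meets $\KK$ in one surface, which is a small sphere because it cannot be trimmed. By Lemma \ref{lem:filled}(2) it bounds a trivial ball on each side.
\end{proof}

\section{Decomposing spheres}\label{sec:spheres}

\subsection{Prescribing the spheres}

\begin{proposition}\label{prop:prescribe}
Let $T$ be irreducible, let $(\Sigma,\KK)$ be locally thin, and let $\Sp$ be any system of spheres with at most three punctures each. After finitely many slides, the small members of $\Sp$ belong to $\Sigma$ and the others belong to $\KK^-$. The conclusions of Theorem \ref{thm:local} still hold, except that thrice-punctured members of $\Sp$ may be adjacent to products or parallel to boundary components.
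\end{proposition}

\begin{proof}
As long as the split surface is locally thin, any small sphere $P$ disjoint from $\Sigma$ can be inserted. Indeed, $P$ bounds a trivial ball in $M_\Sigma$ by completeness. Shrinking slides $\KK$ off this ball while keeping it off the caps. The new split surface is again locally thin.

We first make $\Sigma$ disjoint from $\Sp$. If they meet, there is a small disc $D\subset\Sp$ whose interior misses $\Sigma$ and whose boundary lies in some $P\in\Sigma$. Let $Y$ be a regular neighborhood of $P\cup D$ on the side of $P$ containing $D$. It is bounded by $P$ and two further spheres $P'$ and $P''$. Since there is no once-punctured sphere, the numbers of punctures of $(P;P',P'')$ are, up to exchanging the last two,
\[
(0;0,0),\qquad(2;2,0)\qquad\text{or}\qquad(2;2,2).
\]
In each case, capping off $P'$ and $P''$ turns $Y$ into a trivial ball bounded by $P$.

Insert $P'$ and $P''$. Now $Y$ with its three caps is a trivial pair, and it meets $\KK$ in a standard sphere by Theorem \ref{thm:local}(5). So, after isotoping that sphere, we can delete $P$. The new system meets $\Sp$ in fewer curves. Repeat until it misses $\Sp$, and then insert the small members of $\Sp$. The split surface is still locally thin.

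We treat the thrice-punctured members one at a time. Let $Q$ be the next one, and cut $M_\Sigma$ along those already treated, which are thin. Corollary \ref{cor:off} applies to the cut-open pair. So we can isotope $\KK$, fixing the earlier spheres, until $Q$ is the frontier of a collar of some $F\subset\bd_-C$ within a compressionbody $C$. If $F$ is a thin surface not in $\Sp$, isotope $F$ onto $Q$. Otherwise insert $Q$. The caps miss $\Sp$, so by shrinking we can keep $\KK$ off them at the end of each step.

A thrice-punctured sphere has no c-disc, so the hypotheses of Corollary \ref{cor:off} persist. An inserted thick sphere bounds products on both sides and so has no sc-disc. The only thin surfaces that can be adjacent to products or parallel to the boundary are members of $\Sp$.
\end{proof}

\subsection{Cut edges}
Now let $(M,T)$ be arbitrary, and let $T^\circ$ be $T$ with its cut edges erased.

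\begin{lemma}\label{lem:cut}
Let $\Sp$ be a system of spheres that are incompressible in the exterior of $T$.
\begin{enumerate}
\item There is a system $\RR$, disjoint from $\Sp$, consisting of one once-punctured sphere $R_e$ on each cut edge $e$.
\item Members of $\Sp$ with two or more punctures miss the cut edges.
\item $T^\circ$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Once-punctured spheres are incompressible, so it suffices to find one $R_e$ at a time and add it to $\Sp$. Choose a once-punctured sphere $R$ on $e$ meeting $\Sp$ in as few curves as possible. If they meet, $R$ contains an unpunctured innermost disc. By incompressibility its boundary bounds an unpunctured disc in $\Sp$. Compress $R$ along an innermost disc contained in the latter, and keep the punctured component. It meets $\Sp$ in fewer curves, a contradiction.

(2) Suppose $Q\in\Sp$ meets a cut edge $e$. Choose a subarc $\alpha\subset e$ from $R_e$ to $Q$ whose interior misses $Q$. The frontier of a neighborhood of $\alpha\cup R_e$ includes an unpunctured disc whose boundary encircles one puncture of $Q$. This is a compressing disc unless $Q$ has only one puncture.

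(3) Suppose a sphere $Q$ meets $T^\circ$ exactly once. Compress $Q$ along innermost discs of $\RR$, always keeping the component that meets $T^\circ$, until it misses $\RR$. If $Q$ meets a cut edge $e$, compress it along the disc constructed in (2) and keep the same component. This removes one puncture on $e$ and keeps $Q$ off $\RR$. Eventually $Q$ meets $T$ exactly once, on an edge of $T^\circ$. That edge is then a cut edge, a contradiction.
\end{proof}

\subsection{Proof of the Main Theorem}

\emph{Step 1: thinning and sliding.} Choose $\RR$ as in Lemma \ref{lem:cut}. By Lemma \ref{lem:ops}(a), $\HH$ is an oriented multiple v.p.-bridge surface for $(M,T^\circ)$. All split surfaces and all pairs $M_\Sigma$ below are formed with the irreducible graph $T^\circ$. Thin $(\varnothing,\HH)$ by Theorem \ref{thm:terminate}, and apply Proposition \ref{prop:prescribe} to $\Sp\cup\RR$. Call the result $(\Sigma,\KK)$, and let $\Sigma_0\subset\Sigma$ consist of the small members of $\Sp\cup\RR$.

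\emph{Step 2: restoring the cut edges.} The system $\Sigma_0$ divides the cut edges into arcs. By Lemma \ref{lem:cut}, each arc has an end on a once-punctured member of $\Sigma_0$. The cap of $M_{\Sigma_0}$ at that end misses $T^\circ$ and all the other arcs. Let $Z\subset M_{\Sigma_0}$ be the union of all the caps and all the arcs. Retracting each arc together with its end cap shows that every component of $Z$ has a regular neighborhood of one of two kinds. It is a trivial ball, or it is a ball that misses $T^\circ$ and meets $\bd M_{\Sigma_0}$ in one disc.

Shrinking these neighborhoods gives a slide after which $(\Sigma-\Sigma_0)\cup\KK$ misses $Z$. This slide fixes the thrice-punctured members of $\Sp$, because they miss $Z$.

By Lemma \ref{lem:filled}(2), any small thick sphere is the standard sphere of a trivial component of $M_\Sigma$. Slide each one to the boundary of a tiny trivial ball that misses $Z$ and the caps.

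Each of the arcs now lies in a single compressionbody of $(M,T^\circ)\setminus(\Sigma\cup\KK)$. It joins two components of the negative boundary, one of which is an unpunctured sphere meeting no other arc. Add the arcs one at a time, using Lemma \ref{lem:ops}(d). Then $\KK$ is an oriented multiple v.p.-bridge surface for $(M,T)\setminus\Sigma$ and misses the cut edges. Every member of $\Sigma$ is small in $(M,T)$. The twice-punctured members miss the cut edges, so all members are incompressible in the exterior of $T$.

\emph{Step 3: deleting inessential spheres.} Suppose $P\in\Sigma$ is inessential in $(M,T)$, so that $P\notin\Sp$. Let $W$ be the ball missing $T$, or the region of $\bd$-parallelism, that it bounds. The exterior of $T$ in $W$ is a ball or a product. So, by Waldhausen's theorem, any member of $\Sigma$ inside $W$ bounds a region of the same kind inside $W$. We may therefore assume that there is none.

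By Remark \ref{rem:parallel}, $W$ is a compressionbody. Erasing its cut edges and capping off its small negative boundary spheres gives a filled compressionbody with small positive boundary. This is a trivial ball, by Lemma \ref{lem:filled}(2). Hence $W$ gives a trivial component of $M_\Sigma$, which meets $\KK$ in a standard sphere. Delete $P$ and that sphere. By Lemma \ref{lem:ops}(b), $\KK$ is still an oriented multiple v.p.-bridge surface for $(M,T)\setminus\Sigma$.

Repeat until all members of $\Sigma$ are essential, and then apply Lemma \ref{lem:turn}. We claim that the resulting surface has the stated properties.

\emph{Step 4: verification.} Conclusion (4) holds by construction. Conclusion (6) follows from Lemmas \ref{lem:valid} and \ref{lem:turn}, since slides preserve the net invariants. The pair in (5) is $M_\Sigma$ together with one trivial pair for each turn, so (5) follows from Proposition \ref{prop:prescribe}.

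The thick surfaces miss the cut edges. So a c-disc for a thick surface in $(M,T)$ has essential boundary and remains a c-disc for $T^\circ$. Thus (5) implies (1).

For (3), the small thin spheres and the members of $\Sp$ are essential and contain no essential curves, so they are c-essential. Let $F$ be any other thin surface. It misses the cut edges, so a c-disc for $F$ in $(M,T)$ is one in $(M,T^\circ)$. By Lemma \ref{lem:paste}(1), applied to $F\cup\Sigma$, a c-disc in $(M,T^\circ)$ yields one in $M_\Sigma$, where there is none. So $F$ is c-incompressible in both $(M,T)$ and $(M,T^\circ)$.

Suppose that $F$ is $\bd$-parallel. By Remark \ref{rem:parallel} it is the positive boundary of a compressionbody $W$ with $\bd_-W\subset\bd M$. Erase the cut edges and cap off the small spheres of $\bd_-W$. By shrinking the caps we see that the result has no c-disc, so it is a product by Lemma \ref{lem:filled}(2). Members of $\Sigma$ inside this product bound trivial balls in it. Replacing the outermost of these balls by caps shows that $F$ is parallel in $M_\Sigma$ to a boundary component. This contradicts Proposition \ref{prop:prescribe} and proves (3).

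For (2), suppose a product compressionbody lies between a thin surface $F$ and a thick surface $H$. If $F$ is a small sphere, so is $H$. Then $H$ bounds a trivial ball on its other side, by Step 2 or by Lemma \ref{lem:turn}, and this contradicts (3). Otherwise the product misses the cut edges and is a product compressionbody in $M_\Sigma$. By Proposition \ref{prop:prescribe}, $F$ is a thrice-punctured member of $\Sp$. \qed

\medskip
The additivity theorem for net extent in \cite{TT3} concerns one particular prime decomposition of an irreducible pair in which every sphere separates. The Main Theorem gives the following extension.

\begin{corollary}\label{cor:add}
Let $T$ be irreducible. Let $\Sp$ be any system of essential spheres with at most three punctures each, whose thrice-punctured members are separating. For any numbers $a$ and $b$, the following are equivalent:
\begin{enumerate}
\item $(M,T)$ has an oriented multiple v.p.-bridge surface with $\netchi\le a$ and $\netext\le b$;
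\item $(M,T)\setminus\Sp$ has one with $\netchi\le a-2|\Sp|$ and $\netext\le b+\ext(\Sp)$.
\end{enumerate}
Capping off the small boundary spheres in \textup{(2)} does not affect the statement.
\end{corollary}

\begin{proof}
Given (1), apply the Main Theorem and cut along $\Sp$. Given (2), reverse the labels on suitable components so that each thrice-punctured member of $\Sp$ lies between an upper and a lower compressionbody. This is possible because those spheres separate. For the same reason, declaring them thin creates no closed flow line. Now apply Lemma \ref{lem:turn} to the small members. The last sentence follows from Lemma \ref{lem:ops}(b) and (c).
\end{proof}

\subsection{Sharpness}
There are prime 3-bridge knots in $S^3$ that have an essential four-punctured sphere. The Conway knot is one; see also \cite{J}.

\begin{proposition}\label{prop:four}
Let $\HH$ be a 3-bridge sphere for a prime knot in $S^3$. No multiple v.p.-bridge surface $\KK$ satisfying conclusions \textup{(3)} and \textup{(6)} of the Main Theorem has a four-punctured thin sphere.
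\end{proposition}

\begin{proof}
We have $\netchi(\HH)=-2$ and $\netext(\HH)=2$. Suppose $Q$ is a four-punctured thin sphere of $\KK$. The knot is prime, so by (3) all compressionbodies are filled. The pieces are arranged in a tree. For each thick surface $H$, let $F_H$ be the boundary component of its piece that lies towards $Q$. Then $Q$ occurs twice as some $F_H$, and every other thin surface occurs once. Hence
\[
\netchi(\KK)=-2+\sum_H\bigl(\chi(F_H)-\chi(H)\bigr),\qquad
\netext(\KK)=1+\sum_H\bigl(\ext(H)-\ext(F_H)\bigr).
\]
All summands are non-negative by Lemma \ref{lem:filled}(3). By (6), those of the first sum vanish, so all the surfaces are spheres.

On each side of $Q$ there is a piece whose only boundary component is $F_H$. The compressionbody between $F_H$ and $H$ is not a product, since otherwise $F_H$ would bound a trivial tangle and have a c-disc. By Lemma \ref{lem:filled}(3), $H$ has more punctures than $F_H$, and so at least two more. Thus $\netext(\KK)\ge3$, contrary to (6).
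\end{proof}

Finally, let $\theta\subset S^3$ be a planar theta graph with edges $e,f,g$, and let $S$ be a round sphere that separates the two vertices and meets each edge once. Let $T$ consist of $\theta$, a small meridian circle of $e$ on one side of $S$, and a small meridian circle of $f$ on the other side. Then $T$ is irreducible. The sphere $S$ is essential, since it is thrice-punctured and has a circle of $T$ on each side.

Let $H$ be the boundary of a thin regular neighborhood of $\theta$. The two circles are cores of the two 1-handles of the outer handlebody, dual to the faces bounded by $e\cup g$ and $f\cup g$. So $H$ is a bridge surface for $(S^3,T)$.

\begin{proposition}\label{prop:slides}
No sequence of thinning moves applied to $(\varnothing,H)$ produces a thin surface isotopic to $S$.
\end{proposition}

\begin{proof}
Call a surface a \emph{descendant} of $H$ if it arises by repeatedly compressing along a c-disc and keeping one component. Every thick surface that occurs is a descendant or a small sphere.

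The same holds for thin surfaces. Suppose a thick surface $Q$ is untelescoped along $D_\pm$, giving $Q_\pm$ and $F$. If $\bd D_+$ is essential in $Q_-$, the components of $F$ are descendants. Otherwise $\bd D_+$ bounds a small disc $E\subset Q_-$ containing a scar of $D_-$. If $\bd D_-$ separates $Q$, or if $E$ contains both scars, then each component of $F$ is a small sphere or a component of $Q_-$ or $Q_+$. In the remaining case $E\cup D_+$ is a nonseparating sphere, and $S^3$ contains none.

It remains to show that $S$ is not a descendant. We have $x(H)=6$ and $x(S)=0$, so by Lemma \ref{lem:compress} at most three compressions could be used. Since $S$ meets $e$, $f$ and $g$, there would be exactly three, one along a disc punctured by each edge.

Inductively, the surface being compressed bounds a regular neighborhood of a subgraph of $\theta$ that contains the next edge to be punctured. The exterior of $T$ in this neighborhood is a product. The disc meets it in a spanning annulus, which is vertical, so the disc is a meridian disc of that edge. After three steps we obtain the boundary of a neighborhood of a vertex. That sphere is inessential, so it is not isotopic to $S$.
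\end{proof}

\begin{thebibliography}{99}

\bibitem{G} D. Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem{HS} C. Hayashi and K. Shimokawa, \emph{Thin position of a pair (3-manifold, 1-submanifold)}, Pacific J. Math. \textbf{197} (2001), 301--324.

\bibitem{HeS} S. Hensel and J. Schultens, \emph{Strong Haken via sphere complexes}, arXiv:2102.09831.

\bibitem{HM} C. Hog-Angeloni and S. Matveev, \emph{Roots in 3-manifold topology}, arXiv:0904.1531.

\bibitem{J} Y. Jang, \emph{Classification of 3-bridge spheres of 3-bridge arborescent links}, arXiv:1107.1112.

\bibitem{Ma} S. Matveev, \emph{Roots of knotted graphs and orbifolds}, arXiv:math/0504415.

\bibitem{PP} E. Pervova and C. Petronio, \emph{Complexity of links in 3-manifolds}, arXiv:0810.1221.

\bibitem{RS} H. Rubinstein and M. Scharlemann, \emph{Comparing Heegaard splittings of non-Haken 3-manifolds}, Topology \textbf{35} (1996), 1005--1026.

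\bibitem{Sc} M. Scharlemann, \emph{A strong Haken's theorem}, arXiv:2003.08523.

\bibitem{ST} M. Scharlemann and A. Thompson, \emph{Thin position for 3-manifolds}, Contemp. Math. \textbf{164} (1994), 231--238.

\bibitem{Ta1} S. A. Taylor, \emph{Equivariant Heegaard genus of reducible 3-manifolds}, arXiv:2006.07198.

\bibitem{Ta2} S. A. Taylor, \emph{Strong Haken via thin position}, arXiv:2402.14077.

\bibitem{TT1} S. A. Taylor and M. Tomova, \emph{C-essential surfaces in (3-manifold, graph) pairs}, Comm. Anal. Geom. \textbf{21} (2013), 295--330.

\bibitem{TT2} S. A. Taylor and M. Tomova, \emph{Thin position for knots, links, and graphs in 3-manifolds}, Algebr. Geom. Topol. \textbf{18} (2018), 1361--1409. Statements are quoted from arXiv:1606.03331.

\bibitem{TT3} S. A. Taylor and M. Tomova, \emph{Additive invariants for knots, links and graphs in 3-manifolds}, Geom. Topol. \textbf{22} (2018); arXiv:1606.03408.

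\bibitem{To} M. Tomova, \emph{Thin position for knots in a 3-manifold}, arXiv:math/0609674.

\bibitem{W} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
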